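\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CL}{\operatorname{CL}}
\newcommand{\W}{\tau_{W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Kf}{K_{\mathrm{fin}}}
\newcommand{\one}{\mathbf{1}}

\title[A meagre Wijsman hyperspace]{A Baire subset of $c_0(\omega_1)$ with a meagre Wijsman hyperspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beyer de Ryke recently showed that a metric space can be Baire in all finite
powers and still have a non-Baire Wijsman hyperspace.  We give a short direct
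proof, which needs only the Baire category theorem and the elementary
properties of closed unbounded subsets of $\omega_1$.  Our example is a subset
of $c_0(\omega_1)$ with the norm metric, and its Wijsman hyperspace is meagre
in itself.  A minor change gives such a subset of a Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

The nonempty closed subsets of a metric space $(X,d)$ form the hyperspace
$\CL(X)$.  Identifying each $A\in\CL(X)$ with its distance function
$$
x\longmapsto d(x,A)=\inf_{a\in A}d(x,a),
$$
one obtains the Wijsman topology $\W(d)$ as the topology of pointwise
convergence on $X$.

Baire category in hyperspaces is closely tied to Baire category in powers.
For a metrizable space $X$, Baireness of $X^{\aleph_0}$ passes to the Vietoris
hyperspace, by Cao and Tomita \cite{CaoTomita2007}, and to every Wijsman
hyperspace, by Cao \cite{Cao2010}.  An example in \cite{CaoTomita2007} shows
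that finite powers do not suffice in the Vietoris case.  Whether they suffice
in the Wijsman case is Question~4.4 of \cite{Cao2017}.  Question~4.5 there,
due to Zsilinszky, is whether even the Baireness of $X$ suffices.

Beyer de Ryke \cite[Theorem~4.1]{Beyer2026} answered both questions in the
negative.  His proof, the only earlier one that we know of, has three
ingredients.  The first is the Cao--Tomita example, which is built from
continuum many disjoint stationary subsets of $\mathfrak c^+$; the Baireness of
its finite powers and the non-Baireness of its Vietoris hyperspace are both
quoted.  The second is a metric on an enlargement of that space, with a new
point for each closed set, which turns Vietoris conditions into ball
conditions.  The third is Zsilinszky's theorem that the ball and Wijsman
topologies are Baire or non-Baire together \cite{Zsilinszky2007}.

We prove the same theorem without any of these ingredients.  Consider the
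vectors of $c_0(\omega_1)$ whose nonzero coordinates are nonincreasing in
modulus.  Our space $Y$ consists of those that have finite support or satisfy
$$
\|x\|\leq h(\sup\supp x),
$$
where $h$ is a fixed real function that is unbounded on every closed unbounded
subset of $\omega_1$.  Finite powers are Baire because one large value of $h$
accommodates finitely many vectors at once.  On the other hand, the supports of
all points of a generic closed set $A$ have the same supremum, so one value of
$h$ has to accommodate all of $A$.  This is impossible, since a generic closed
set is unbounded.

Selecting points according to a supremum in a stationary set, and proving
Baireness by a closing-off argument, is the method of Fleissner and Kunen
\cite{FleissnerKunen1978}, which followed Cohen's work \cite{Cohen1976} and
also underlies \cite{CaoTomita2007}.  Step~2 of our proof is an instance of it.
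Baire subspaces of nonseparable Banach spaces with non-Baire products were
constructed by Valdivia \cite{Valdivia1985} and by van Mill and Pol
\cite{vanMillPol1986}.  What we add is the monotonicity condition, together with
the observation that it lets the distances to the points $-ne_\alpha$ control
the suprema of the supports throughout a closed set.

\section{Preliminaries}

A \emph{club} is a closed unbounded subset of $\omega_1$.  We use the following
basic facts: final segments of $\omega_1$ are clubs, finite intersections of
clubs are clubs, and for every $\varphi\colon\omega_1\to\omega_1$ the limit
ordinals $\delta<\omega_1$ with $\varphi[\delta]\subseteq\delta$ form a club.
The next lemma is a standard form of Ulam's theorem that $\omega_1$ splits into
infinitely many stationary sets.  We include a proof.

\begin{lemma}\label{lem:h}
There is a function $h\colon\omega_1\to[0,\infty)$ that is unbounded on every
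club.
\end{lemma}

\begin{proof}
Fix an injection $u\colon\omega_1\to[0,1]$.  The compact sets
$\overline{u[C]}$, for $C$ a club, have the finite intersection property, so
they have a common point $p$.  Put $h(\alpha)=1/|u(\alpha)-p|$ if
$u(\alpha)\neq p$, and $h(\alpha)=0$ otherwise.  Every club contains a club $C$
on which $u\neq p$, and $h$ is unbounded on $C$ because $p\in\overline{u[C]}$.
\end{proof}

The Banach space $c_0(\omega_1)$ consists of the functions
$x\colon\omega_1\to\mathbb R$ such that $\{\alpha:|x(\alpha)|\geq\varepsilon\}$
is finite for each $\varepsilon>0$, with the supremum norm.  We write $\one_E$
for the indicator of a finite set $E\subseteq\omega_1$, and
$e_\alpha=\one_{\{\alpha\}}$.  The support
$\supp x=\{\alpha:x(\alpha)\neq0\}$ is countable, so
$$
x^*=\sup\supp x
$$
is a countable ordinal, with $\sup\varnothing=0$.

\section{A construction with monotone vectors}\label{sec:construction}

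Let
$$
K=\{x\in c_0(\omega_1):|x(\alpha)|\geq|x(\beta)|
\text{ whenever }\alpha<\beta\text{ and }x(\alpha)\neq0\},
$$
and let $\Kf$ be the set of finitely supported members of $K$.  The set $K$ is
closed, since its complement is the union of the open sets
$\{x:0<|x(\alpha)|<|x(\beta)|\}$ with $\alpha<\beta$.

\begin{lemma}\label{lem:K}
The set $K$ has the following properties.
\begin{enumerate}
\item[(a)] Each $x\in K$ is a limit of members of $\Kf$ supported in $\supp x$.
\item[(b)] If $x\in\Kf$ and $E$ is a finite set of countable ordinals greater
than $x^*$, then $x+t\one_E\in\Kf$ for all sufficiently small $t>0$.
\item[(c)] If $x,y\in K$ and $\supp x\cap\supp y$ is infinite, then $x^*=y^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace the coordinates of modulus less than $\varepsilon$ by zero and
let $\varepsilon\to0$.  For (b), take $t$ below the moduli of the finitely many
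nonzero coordinates of $x$.  For (c), note that each $\beta\in\supp x$ has only
finitely many predecessors $\alpha$ in $\supp x$, because they all satisfy
$|x(\alpha)|\geq|x(\beta)|>0$.  Hence every infinite subset of $\supp x$ has
supremum $x^*$.  The same holds for $y$, so
$x^*=\sup(\supp x\cap\supp y)=y^*$.
\end{proof}

Fix $h$ as in Lemma~\ref{lem:h}, and define
\begin{equation}\label{eq:Y}
Y=\Kf\cup\{x\in K:\|x\|\leq h(x^*)\},
\qquad d(x,y)=\|x-y\|.
\end{equation}
Thus $Y$ is dense in $K$ and contains every multiple of every $e_\alpha$.

\section{The counterexample}\label{sec:counterexample}

\begin{theorem}\label{thm:main}
For the metric space $(Y,d)$ in \eqref{eq:Y}, the hyperspace $(\CL(Y),\W(d))$
is meagre in itself, and hence is not Baire, while $Y^m$ is Baire for every
integer $m\geq1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the hyperspace is meagre.}
For $n\geq1$, let $G_n$ be the set of all $A\in\CL(Y)$ such that
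\begin{enumerate}
\item[(i)] $A$ contains a point of norm greater than $n$, and
\item[(ii)] $d(-ne_\alpha,A)>n$ for at least $n$ ordinals $\alpha$.
\end{enumerate}
Condition (i) says that $d(y,A)<\|y\|-n$ for some $y\in Y$, and the points
$-ne_\alpha$ lie in $Y$.  So $G_n$ is open.

To see that $G_n$ is dense, consider a basic neighborhood
$$
\mathcal U=\{B\in\CL(Y):|d(y_i,B)-d(y_i,A)|<\varepsilon
\text{ for }1\leq i\leq k\}
$$
of some $A\in\CL(Y)$.  Choose $a_i\in A$ with
$d(y_i,a_i)<d(y_i,A)+\varepsilon$ for $1\leq i\leq k$.  Choose also $a_0\in Y$
of norm greater than $n$ and so large that $d(y_i,a_0)\geq d(y_i,A)$ for all
$i$.  Then $\{a_0,\dots,a_k\}\in\mathcal U$, and this remains true when the
points are moved slightly within $Y$.  By Lemma~\ref{lem:K}(a), there is
therefore a finite set $F\subseteq\Kf$ that belongs to $\mathcal U$ and
satisfies (i).  Let $E\subseteq\omega_1$ consist of $n$ ordinals greater than
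$x^*$ for all $x\in F$.  By Lemma~\ref{lem:K}(b), for small $t>0$ the set
$B=F+t\one_E$ lies in $\Kf$, belongs to $\mathcal U$, and satisfies (i).  For
$\alpha\in E$, every point of $B$ has $\alpha$th coordinate $t$, so
$d(-ne_\alpha,B)\geq n+t$.  Thus $B\in\mathcal U\cap G_n$.

Suppose that $A\in\bigcap_nG_n$.  Let $x,y\in A$ and $n\geq\max\{\|x\|,\|y\|\}$.
If $x(\alpha)=0$, then $\|x+ne_\alpha\|=n$, and likewise for $y$.  So every
$\alpha$ as in (ii) belongs to $\supp x\cap\supp y$.  Since $n$ can be
arbitrarily large, this intersection is infinite.  In particular
$x\notin\Kf$, and $x^*=y^*$ by Lemma~\ref{lem:K}(c).  Now \eqref{eq:Y} gives
$\|x\|\leq h(y^*)$ for all $x,y\in A$.  Hence $A$ is bounded, which contradicts
(i) for large $n$.  So the dense open sets $G_n$ have empty intersection.

\medskip
\emph{Step 2: finite powers are Baire.}
Let $U_0,U_1,\dots$ be dense open subsets of $K^m$, and let $V\subseteq K^m$ be
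nonempty, open and bounded, say $\|x_i\|\leq r$ for all $(x_1,\dots,x_m)\in V$
and all $i$.  As $Y^m$ is dense in $K^m$, it suffices to find a point of $Y^m$
in $V\cap\bigcap_jU_j$.

For $\alpha<\omega_1$, put $K_\alpha=\{x\in K:\supp x\subseteq\alpha\}$.  These
sets are closed, separable and increasing, and every countable subset of $K$
lies in one of them.  Since $K_\alpha^m$ is separable and $U_j$ is dense, some
countable subset of $U_j$ has $K_\alpha^m$ in its closure.  Hence there is
$\varphi(\alpha)<\omega_1$ with
$$
K_\alpha^m\subseteq\overline{U_j\cap K_{\varphi(\alpha)}^m}
\qquad\text{for all }j.
$$
The limit ordinals $\delta$ with $\varphi[\delta]\subseteq\delta$ and
$V\cap K_\delta^m\neq\varnothing$ form a club.  Choose one with
$h(\delta)\geq r$.

By Lemma~\ref{lem:K}(a), $\bigcup_{\alpha<\delta}K_\alpha^m$ is dense in
$K_\delta^m$, so each $U_j\cap K_\delta^m$ is dense and open in $K_\delta^m$.
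For $\alpha<\delta$, the set $O_\alpha=\{x\in K_\delta:x^*>\alpha\}$ is open in
$K_\delta$.  It is also dense, by Lemma~\ref{lem:K}(a) and (b), because
$\delta$ is a limit ordinal.  The Baire category theorem in the complete space
$K_\delta^m$ now gives a point
$$
(x_1,\dots,x_m)\in V\cap\bigcap_jU_j\cap\bigcap_{\alpha<\delta}O_\alpha^m.
$$
For each $i$ we have $x_i^*=\delta$ and $\|x_i\|\leq r\leq h(\delta)$, so
$x_i\in Y$.
\end{proof}

Since $m=1$ is included, we recover the main theorem of \cite{Beyer2026}.

\begin{corollary}\label{cor:questions}
Some metrizable space, Baire together with all its finite powers, carries a
compatible metric whose Wijsman hyperspace is not Baire.  In particular, the
answer to both Question~4.4 and Question~4.5 of \cite{Cao2017} is no.
\end{corollary}

\section{Concluding remarks}

We record two variations, neither of which is needed for
Theorem~\ref{thm:main}.

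\begin{remark}
The metric can be taken bounded, as it is in \cite{Beyer2026}.  Indeed,
$d'=d/(1+d)$ is a compatible metric on $Y$ with
$d'(y,A)=d(y,A)/(1+d(y,A))$, and therefore $\W(d')=\W(d)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also holds when $K$, $Y$ and $d$ are defined in the
Hilbert space $\ell_2(\omega_1)$.  Lemma~\ref{lem:K} and Step~2 are unchanged.
In Step~1, replace (ii) by the open condition that, for at least $n$ ordinals
$\alpha$,
$$
d(-se_\alpha,A)^2>s^2+n^2\qquad\text{for some }s>0.
$$
The set $B$ in the density argument satisfies this for every $\alpha\in E$,
since $d(-se_\alpha,B)\geq s+t$ and $(s+t)^2>s^2+n^2$ for large $s$.  If
$\|x\|\leq n$ and $x(\alpha)=0$, then $\|x+se_\alpha\|^2\leq s^2+n^2$ for all
$s$.  So each such $\alpha$ again lies in the support of every $x\in A$ with
$\|x\|\leq n$, and the proof ends as before.
\end{remark}

\begin{thebibliography}{99}
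\small

\bibitem{Beyer2026}
B.~Beyer de Ryke,
\emph{On Baireness of the Wijsman topology},
preprint (2026), arXiv:2610.35921.

\bibitem{Cao2010}
J.~Cao,
\emph{The Baire property in hit-and-miss hypertopologies},
Topology Appl. \textbf{157} (2010), no.~8, 1325--1334.

\bibitem{Cao2017}
J.~Cao,
\emph{Three open problems on the Wijsman topology},
Questions Answers Gen. Topology \textbf{35} (2017), no.~1, 49--58;
arXiv:1609.03119.

\bibitem{CaoTomita2007}
J.~Cao and A.~H.~Tomita,
\emph{Baire spaces, Tychonoff powers and the Vietoris topology},
Proc. Amer. Math. Soc. \textbf{135} (2007), no.~5, 1565--1573.

\bibitem{Cohen1976}
P.~E.~Cohen,
\emph{Products of Baire spaces},
Proc. Amer. Math. Soc. \textbf{55} (1976), 119--124.

\bibitem{FleissnerKunen1978}
W.~G.~Fleissner and K.~Kunen,
\emph{Barely Baire spaces},
Fund. Math. \textbf{101} (1978), 229--240.

\bibitem{vanMillPol1986}
J.~van Mill and R.~Pol,
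\emph{The Baire category theorem in products of linear spaces and topological
groups},
Topology Appl. \textbf{22} (1986), 267--282.

\bibitem{Valdivia1985}
M.~Valdivia,
\emph{Products of Baire topological vector spaces},
Fund. Math. \textbf{125} (1985), 71--80.

\bibitem{Zsilinszky2007}
L.~Zsilinszky,
\emph{On Baireness of the Wijsman hyperspace},
Boll. Unione Mat. Ital. (8) \textbf{10-B} (2007), no.~3, 1071--1079.

\end{thebibliography}
\end{document}
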